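# Crossover of the Coarse Grained Free Energy without a Field Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow of the effective average potential for two coupled scalar fields is treated as a full partial differential equation in the local potential approximation. In three dimensions we prove that an arbitrarily weak repulsive coupling drives the critical system from the Ising fixed point to coupled fixed points, along a complete crossover trajectory. The crossover exponent of the non-linear flow equals the specific heat exponent. Near four dimensions we also prove that all coupled fixed points reached by the flow are $O(2)$-symmetric.

## 1. Introduction

Two weakly coupled Ising systems near their critical temperature behave over a wide range of scales as if they were independent. At the longest distances their interaction is expected to take over and produce a different scaling behaviour. A linearization around fixed points cannot establish this picture. One must also show that a given microscopic action approaches the first fixed point, and that the flow settles down again after leaving it.

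Bornholdt, Büttner, Tetradis and Wetterich [1] addressed this problem with the effective average action [2]. They expanded the potential to sixth order in the fields and numerically followed five couplings from the Ising to the Heisenberg, or $O(2)$, fixed point. They found $\nu=0.700$ at the Ising fixed point and a crossover exponent $\varphi=0.032$. The scaling relation $\varphi=\alpha=2-3\nu$ [3] would give $-0.1$ for this $\nu$, so the truncation leaves even the direction of the crossover uncertain.

Much better numerical results are now available. Two-field fixed points have been computed without a field expansion [4]. The second order of the derivative expansion gives $y_4=-0.111(12)$ for the anisotropy eigenvalue at the Heisenberg fixed point [5]. Hasenbusch [6] has traced the whole crossover by Monte Carlo simulation and finds $y_4=-0.1118(10)$.

The closest rigorous results concern a single field. Felder [7] constructed non-trivial fixed points of the local potential approximation, and Lima [8] treated their uniqueness for $d\ge3$. Abdesselam [9] constructed a trajectory from the Gaussian to a weakly coupled fixed point in a long-range model. We know of no proof of a crossover between non-Gaussian fixed points in the model of ref. [1].

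We give such a proof for the untruncated potential. In three dimensions we establish the approach to scaling, the instability of the Ising fixed point, the crossover trajectory, and the scale $k_\times=\Lambda g^{\nu/\alpha+o(1)}$ at which a weak coupling $g$ takes effect. No expansion in $4-d$ and no numerical input is used. The precise statements are labelled (A)–(D) below.

Our results concern the local potential approximation with the optimized cutoff [10]. The $O(2)$ symmetry of the end points is proved only for $d$ close to four. For $d=3$ we show that they are interacting fixed points at which the fields remain coupled.

## 2. The evolution equation and its invariant region

We consider two real fields in $2<d<4$ dimensions, with a potential invariant under their separate sign changes and their exchange. We set $Z_k=1$ and use the cutoff of ref. [10]. After a constant rescaling, the dimensionless potential obeys

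$$k\partial_k u=-du+\tfrac{d-2}{2}\,\phi\cdot\nabla u+{\rm Tr}\,(1+u'')^{-1}, \tag{2.1}$$

where $u''$ is the Hessian. With $\rho_a=\phi_a^2/2$, the initial condition is

$$u_\Lambda=m^2(\rho_1+\rho_2)+\tfrac{\lambda}{2}(\rho_1^2+\rho_2^2)+g\rho_1\rho_2,\qquad m^2>-1,\quad\lambda>0. \tag{2.2}$$

The crossover region of ref. [1] is $0\le g\le3\lambda$. The quartic part is convex there, as its Hessian has non-negative trace and determinant at least $3(3\lambda-g)(\lambda+g)\rho_1\rho_2$. A rotation of the fields by $\pi/4$ replaces $(\lambda,g)$ by $\frac12(\lambda+g,\,3\lambda-g)$. We may therefore assume $0\le g\le\lambda$.

Following Morris [11], we perform a Legendre transformation. We define

$$p=\frac{2d}{d-2}>4,\qquad q=p-2,\qquad t=\frac{d-2}{2}\ln\frac\Lambda k,\qquad \Phi=\sqrt{q/2}\;\phi,$$

and $W(J)=\max_\Phi\,(J\cdot\Phi-u-\phi^2/2)$. Then $\Phi=\nabla W$, $W''=\frac q2(1+u'')^{-1}$, and

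$$\partial_tW=\Delta W+|\nabla W|^2-(p-1)J\cdot\nabla W+pW. \tag{2.3}$$

Three dimensions correspond to $p=6$. We write $J=r(\cos\theta,\sin\theta)$ and

$$b=(p-1)J-2\Phi,\qquad A=\Delta-b\cdot\nabla,\qquad w=W_{11}(0).$$

Convergence of potentials will mean convergence of $W-W(0)$ and all its derivatives on bounded sets. Distances refer to a fixed metric for this convergence.

We use two standard tools [12,13].

a) *The maximum principle.* Consider $\partial_tf\ge\Delta f-b\cdot\nabla f+cf$ in the plane or in a sector, with $|b|\le C(1+r)$ and $|c|\le C(1+r^2)$. A polynomially bounded $f$ with non-negative initial and boundary values remains non-negative. It becomes strictly positive inside unless it vanishes identically.

b) *Interior estimates.* Applied on discs of radius $1/(1+r)$, these turn a bound $|\Phi|\le C(1+r)$ into $|W''|\le C'(1+r^2)$ and polynomial bounds on higher derivatives.

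Differentiation of eq. (2.3) gives

$$\partial_t\Phi=A\Phi+\Phi,\qquad \partial_tW''=AW''+2(W'')^2-qW''. \tag{2.4}$$

The solution exists for all $t$. To see this, multiply the initial $W$ by a smooth cutoff function. Rescaling $J$ and $W$ with $t$ reduces eq. (2.3) to a viscous Hamilton–Jacobi equation, which is globally solvable for such data [13]. Initially $|\Phi|\le C(1+r^{1/3})$, uniformly in the cutoff. For each $0<\epsilon\le1$ and large enough $B_\epsilon>p+1$ we have

$$|\Phi|<\epsilon\sqrt{1+r^2}+B_\epsilon e^{4t}. \tag{2.5}$$

Indeed, at a first point of contact eq. (2.4) would give $\partial_t|\Phi|\le(p+1)\epsilon+3B_\epsilon e^{4t}<4B_\epsilon e^{4t}$. The cutoff can now be removed by b). Uniqueness and continuous dependence on the couplings follow from a) and b).

By eq. (2.4), $W$ stays strictly convex. Comparison with the solutions linear in $J$ shows that it stays superlinear. The Legendre transformation can therefore be inverted at every $k$.

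The central objects of our analysis are

$$T_1=W_{22}-W_{11},\qquad T_2=-2W_{12},\qquad \Omega=\partial_\theta W. \tag{2.6}$$

The fields decouple if $T_2\equiv0$, the rotated fields decouple if $T_1\equiv0$, and the symmetry is $O(2)$ if $\Omega\equiv0$. For two fields, the traceless part of $(W'')^2$ is $\Delta W$ times that of $W''$. This leads to

$$\partial_tT_i=\Delta T_i-\nabla\cdot(bT_i)+pT_i,\qquad \partial_t\Omega=A\Omega+p\Omega. \tag{2.7}$$

In particular, $T_1$ and $T_2$ obey the same linear equation.

At $t=0$ the three functions are positive multiples of $(3\lambda-g)(\rho_1-\rho_2)$, $g\phi_1\phi_2$ and $(\lambda-g)\phi_1\phi_2(\rho_1-\rho_2)$. By symmetry they vanish on the boundaries of the sectors $|\theta|<\pi/4$, $0<\theta<\pi/2$ and $0<\theta<\pi/4$, respectively. The maximum principle gives, for all $t$,

$$T_1\ge0,\quad T_2\ge0,\quad\Omega\ge0\quad\text{in their sectors.} \tag{2.8}$$

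Each inequality is strict unless the function vanishes identically. Thus the invariant region of ref. [1] survives without truncation. The inequalities are reminiscent of Ginibre's correlation inequalities [14].

They also control large fields. Let $\chi(s)=\Phi_1(s,0)/s$. Since $T_2\ge0$, $\Phi_1$ decreases with $J_2$ in the first quadrant. Since $T_1\ge0$, $\Phi_1+\Phi_2$ decreases along the segment from $(s,s)$ to $(2s,0)$. Hence $\Phi_1(2s,0)\le2\Phi_1(s,s)\le2\Phi_1(s,0)$. As $\chi(s)\to w$ for $s\to0$, we obtain

$$\chi(2s)\le\chi(s),\qquad 0\le\Phi_a/J_a\le\chi(|J_a|)\le w. \tag{2.9}$$

## 3. The fixed point structure

### The approach to scaling

Equation (2.3) is a gradient flow [15]. We use a form of this fact which is insensitive to constants in $W$. Let $\mu\propto\exp[2W-(p-1)r^2/2]$ be a probability density, so that $b=-\nabla\ln\mu$, and denote its averages by brackets. The functional

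$$E[W]=\Big\langle \tfrac14|b|^2-\tfrac{p-1}{4}r^2-\tfrac p2\ln\mu\Big\rangle$$

satisfies $\delta E/\delta\mu=-\partial_tW+{\rm const}$. All integrals converge by eq. (2.5), and

$$\frac{dE}{dt}=-2\big\langle(\partial_tW-\langle\partial_tW\rangle)^2\big\rangle. \tag{3.1}$$

Partial integration gives

$$\langle|b|^2\rangle=\langle\nabla\cdot b\rangle\le2(p-1),\qquad \sigma\equiv\tfrac{p-1}{2}\langle r^2\rangle=1+\langle J\cdot\Phi\rangle.$$

A Gaussian has the largest entropy for a given second moment, so

$$E[W]-E[0]\le\tfrac12\,(p\ln\sigma-\sigma+1).$$

Thus $E\ge E[0]$ implies a bound on $\sigma$.

Set $K=\Phi_1(1,0)$. Convexity gives $J\cdot\Phi\ge\max\{0,K(|J_1|-1)\}$. As $W$ increases with $|J_1|$, the probability of $|J_1|>2$ is at least its value for $W=0$. The bound on $\sigma$ therefore bounds $K$. With eq. (2.9),

$$E\ge E[0]\quad\Longrightarrow\quad K\le K_0,\qquad|\Phi|\le C(1+r). \tag{3.2}$$

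The constants depend only on $p$ and stay bounded as $p\to4$. By the interior estimates, all trajectories with $E\ge E[0]$ lie in one compact set for $t\ge1$.

From now on, a fixed point means a convex, symmetric, stationary solution with $w\ge q/2$ and $K\le K_0$ which obeys eq. (2.8). These form a compact set. We call a fixed point *coupled* if $T_2\not\equiv0$.

The Gaussian fixed point G is $W=qr^2/4+{\rm const}$. The appendix shows that there is at most one other fixed point with $T_2\equiv0$, the Ising fixed point I. At I, $\chi$ decreases strictly to zero, so that $\Omega=J_1J_2[\chi(J_2)-\chi(J_1)]>0$ in its sector. A fixed point with $T_1\equiv0$ must be G, since the rotated copy of I has $\Omega<0$.

**(A)** *For $2<d<4$ there is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$ and $0\le g\le\lambda$, the symmetric phase has a boundary $m_c^2\in(-1,0)$. The renormalized mass tends to zero as $m^2\downarrow m_c^2$. All limit points of the trajectory at $m_c^2$ are non-Gaussian fixed points. For $g=0$ this trajectory converges to I.*

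We call a trajectory symmetric if $w\le q/2$ at some time, which means $u''(0)\ge0$. The function $v=qJ_1/2-\Phi_1$ is then non-negative for $J_1>0$, and it is not identically zero by eq. (2.5). It obeys $\partial_tv=Av+(p-1)v$. Hopf's boundary lemma gives $w<q/2$ immediately afterwards, so being symmetric is an open condition.

Since $\Phi_1/J_1$ is maximal at the origin, eq. (2.4) implies

$$dw/dt\le w(2w-q). \tag{3.3}$$

On a symmetric trajectory, therefore, $w\to0$. By eq. (2.9), $E$ decreases to $E[0]$, so eq. (3.2) holds at all times.

Every $m^2\ge0$ gives a symmetric trajectory. On the other hand, the initial $K$ solves

$$\frac2q(1+m^2)K+\frac{2\lambda}{q^2}K^3=1.$$

It exceeds $K_0$ if $\lambda\le\lambda_0$ and $1+m^2$ is small enough, independently of $g$. This is the only use of the restriction on $\lambda$. We define $m_c^2$ as the largest value of $m^2$ that is not symmetric. By continuity, its trajectory has $w\ge q/2$ and $E\ge E[0]$ for all $t$. We call any trajectory with these two properties *critical*.

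For $m^2>m_c^2$, eq. (3.3) shows that $k^2(q/2w-1)$ increases with $t$ to a limit $m_R^2$. Let $t_s$ be the time at which $w=q/2$. By continuous dependence, $t_s\to\infty$ as $m^2\downarrow m_c^2$. For $t\ge t_s$ we have $b\cdot J\ge r^2$, and

$$f=c(t)J_1(1-\beta r^2)_+^2,\qquad \beta=\beta_0e^{-2(t-t_s)},\qquad dc/dt=-(q+18\beta)c$$

obeys $\partial_tf\le Af+f$ for $J_1>0$. Here we used $\Delta f\ge-18\beta f$. Compactness allows $c(t_s)$ and $\beta_0$ to be chosen independently of $m^2$ with $f\le\Phi_1$ at $t_s$. It follows that $w\ge{\rm const}\cdot e^{-q(t-t_s)}$, and $m_R^2\le C\Lambda^2e^{-qt_s}\to0$.

Along a critical trajectory, the right-hand side of eq. (3.1) is integrable in $t$. On every disc $\mu$ is uniformly bounded below, because $\langle r^2\rangle$ is bounded and $b$ is locally bounded. All limit points are therefore fixed points. They form a non-empty connected set. It remains to exclude G.

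The functions $\psi_i=T_i\exp[W-W(0)-(p-1)r^2/4]$ satisfy

$$\partial_t\psi_i=-H\psi_i+[\partial_tW-\partial_tW(0)]\psi_i,\qquad H=-\Delta+\tfrac14|b|^2+\tfrac12\nabla\cdot b-p. \tag{3.4}$$

At G or I, let $-y$ be the lowest Dirichlet eigenvalue of $H$ in the first quadrant. Given $\delta>0$, let $\zeta\ge0$ be the Dirichlet ground state in a square $(0,L)^2$, with $L$ so large that its eigenvalue is below $-y+\delta/2$. Multiply eq. (3.4) by $\zeta$ and integrate. The boundary term is non-negative. As long as $W$ is close enough to the fixed point,

$$\frac{dN_-}{dt}\ge(y-\delta)N_-,\qquad N_-=\int\zeta\psi_2. \tag{3.5}$$

At G, $H=-\Delta+r^2/4+1-p$, so $y=p-4>0$. The same estimate holds there for $T_1$ in a rotated square. A fixed point near G thus has $T_1=T_2=0$ and equals G. A trajectory with $T_1\not\equiv0$ cannot converge to G, because the integral in eq. (3.5) would diverge. Since the limit set is connected, G is not a limit point at all. This proves (A), including the existence of I.

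### The instability of the Ising fixed point

At I the operator $H$ separates. For one field, let $e$ be the lowest non-zero eigenvalue of $-A$ on even functions. The linearized flow is generated by $A+p$, so $1/\nu=(d-2)(p-e)/2$. Differentiation of the eigenvalue equation shows that $e$ is also the lowest eigenvalue of $-A+b'$ on odd functions. Hence

$$y=p-2e,\qquad \frac{d-2}{2}\,y=\frac2\nu-d=\frac\alpha\nu. \tag{3.6}$$

This is the familiar linear scaling relation [3,16]. From here on $y$ refers to I.

**(B)** *For $d=3$ one has $y>0$. Every critical trajectory with $0<g\le\lambda$ has only coupled fixed points as limit points. Their distance from I has a positive lower bound independent of $g$.*

In the appendix we prove $e<3$ for $p=6$, which gives $y>0$. By eq. (3.5), a fixed point near I has $T_2=0$ and equals I. By the same inequality, no solution with $T_2\not\equiv0$ converges to I. Connectedness of the limit set completes the proof.

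### The restoration of the $O(2)$ symmetry

**(C)** *There is $d_0<4$ such that (B) also holds for $d_0<d<4$, and every coupled fixed point in this range is $O(2)$-symmetric.*

The proof rests on a sum rule valid for all $d$. At a fixed point we choose the constant in $W$ so that the right-hand side of eq. (2.3) vanishes. Then

$$-\sqrt\mu\,A\,\frac1{\sqrt\mu}=-\Delta+Q,\qquad H=-\Delta+Q+q-2\Delta W,$$

$$Q=\tfrac14(p-1)^2r^2-pW-(p-1).$$

We first bound $W$. Convexity gives $W_r^2-(p-1)rW_r+pW\le0$. For $F=W/r^2$ and $\dot F=r\partial_rF$, this implies

$$F\le\frac{(p-1)^2}{4p}<\frac{p-1}{4},\qquad F(4F-q)\le\dot F\,(p-1-4F-\dot F).$$

If $F>q/4$ somewhere, then $\dot F\ge F(4F-q)/(p-1)$ from there on, and $F$ is unbounded. Therefore

$$W\le qr^2/4,\qquad \mu\le Ce^{-r^2/2},\qquad Q\ge r^2/4-(p-1). \tag{3.7}$$

Now differentiate $H\psi_1=0$ with respect to $\theta$, and take the scalar product with an eigenfunction $H\psi=-\kappa\psi$. The result is

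$$-\kappa\int\psi\,\partial_\theta\psi_1=\int\psi\,\psi_1\,(p\,\Omega+2\Delta\Omega). \tag{3.8}$$

At a coupled fixed point we take $\psi=\psi_2$, with $\kappa=0$. At I we take the ground state in the quadrant, extended as an odd function, with $\kappa=y$. It suffices to show that $\Omega\not\equiv0$ forces $\kappa>0$ for $p$ near 4.

Consider a sequence of fixed points with $\Omega\not\equiv0$ and $p\downarrow4$. We pass to convergent subsequences as needed.

a) *The limit is G.* For $Z=\Phi_1+i\Phi_2$ we have $AZ=-Z$ and $\nabla Z\cdot\nabla Z=-(T_1+iT_2)\Delta W$. Pairing $A\,{\rm Im}Z^4$ with $\Omega$ gives

$$(p-4)\langle\Omega\,{\rm Im}Z^4\rangle=12\big\langle\Omega\,\Delta W\,[(\Phi_1^2-\Phi_2^2)T_2+2\Phi_1\Phi_2T_1]\big\rangle. \tag{3.9}$$

Divide $\Omega$ by its $L^2(\mu)$ norm. By eq. (3.7), $\Omega\sqrt\mu$ is an eigenfunction in a uniformly confining potential. It therefore has a non-zero $L^2$ limit, which is positive for $0<\theta<\pi/4$.

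In this sector $0\le\Phi_2\le\Phi_1$, with strict inequalities near the origin. All terms on the right of eq. (3.9) are non-negative, while the left side tends to zero. By Fatou's lemma the limiting $T_1$ and $T_2$ vanish near the origin, and hence everywhere.

b) *The normalized functions are uniformly polynomially bounded.* Now $w\to1$, so eventually $p\le5$ and $b\cdot J\ge r^2/2$. Outside a fixed radius $R$ we have $(A+p)r^{12}<0$. The maximum of $|\Omega|/r^{12}$ for $r\ge R$ is thus attained at $r=R$.

For $T_i$ we use $\xi=(1+r^2)^{-7}$, which satisfies $(\Delta+b\cdot\nabla+p)\xi\le-\xi$ for $r\ge R$ if $R$ is large. Integrating eq. (2.7) against $\xi$, sector by sector, yields

$$\int_{r>R}|T_i|\,\xi\le C\int_{r<R}|T_i|.$$

Normalize the last integral to one. Interior estimates then give uniform polynomial bounds for the normalized $T_i$, $\Omega$ and $\Delta\Omega$. The limits of $T_i$ and $\Omega$ are non-zero.

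c) *The sum rule has a definite sign.* These limits are polynomially bounded eigenfunctions of $-\Delta+J\cdot\nabla$ with eigenvalues $2,2,4$, and hence Hermite polynomials. Their symmetries and signs fix them up to positive factors:

$$T_1\to r^2\cos2\theta,\qquad T_2\to r^2\sin2\theta,\qquad \Omega\to r^4\sin4\theta.$$

At I, where $T_2$ is absent, $\Delta W\le2w$. The operator $H$ is then uniformly confining, and its normalized ground state $\psi$ converges in $L^2$ to a multiple of $r^2\sin2\theta\,e^{-r^2/4}$.

The limit of $\Omega$ is harmonic. After normalization, the right side of eq. (3.8) tends to a positive multiple of $\int r^8\sin^24\theta\,e^{-r^2/2}$. The coefficient of $\kappa$ on the left tends to a positive multiple of $\int r^4\sin^22\theta\,e^{-r^2/2}$. Hence $\kappa>0$ for $p$ near 4, which proves (C).

## 4. The crossover

We now follow the critical trajectory $W_g$ of (A) in the limit of weak coupling between the fields.

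**(D)** *Let $d=3$ or $d_0<d<4$, and fix $0<\lambda\le\lambda_0$. Every sequence $g\downarrow0$ has a subsequence along which there are times*

$$t_g=\frac{1+o(1)}{y}\,\ln\frac1g \tag{4.1}$$

*with the following properties.*

*a) $W_g(s_g)\to{\rm I}$ whenever $s_g\to\infty$ and $t_g-s_g\to\infty$.*

*b) $W_g(t_g+t)$ converges to a solution $W^\times(t)$ of eq. (2.3) defined for all real $t$. It tends to I as $t\to-\infty$. All its limit points for $t\to+\infty$ are coupled fixed points, and they are $O(2)$-symmetric if $d_0<d<4$.*

The masses $m_c^2(g)$ stay away from $-1$, and we choose a subsequence along which they converge. The limiting trajectory $W_0$ is critical and decoupled, so it tends to I.

Choose $\epsilon$ so that the closed $\epsilon$-ball around I contains no other fixed point and eq. (3.5) holds in it with $\delta=y/2$. Let $W_0$ be within $\epsilon/2$ of I for $t\ge t_0$. We define $t_g$ as the first time after $t_0$ at which $W_g$ has distance $\epsilon$ from I. It is finite by eq. (3.5), and it diverges as $g\to0$ by continuous dependence.

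For any $s_g\to\infty$, a subsequence of $W_g(s_g+t)$ converges to a solution $\bar W$ defined for all $t$. The initial values of $E$ are uniformly bounded. By eq. (3.1) and Fatou's lemma, the limit points of $\bar W$ at both ends are fixed points.

We claim that $\bar W\equiv{\rm I}$ if it tends to I at both ends. At I, $\chi$ is as small as we wish on an interval $[R,2R]$ with $R$ large. By eq. (2.9), every nearby potential then has small $\chi$ on all of $[R,\infty)$. For any $\delta'>0$, therefore,

$$|b-b_{\rm I}|\le\delta'(1+r)\quad\text{for all }J, \tag{4.2}$$

provided $W$ is close enough to I. This gives a uniform Gaussian bound on $\mu$, so $E$ is continuous at I. The decrease of $E$ along $W_g$ between $s_g-\tau$ and $s_g+\tau$ consequently tends to zero as first $g\to0$ and then $\tau\to\infty$. By eq. (3.1), $\bar W$ is stationary, as claimed.

If $t_g-s_g\to\infty$, then $\bar W$ stays in the $\epsilon$-ball, and its only possible limit point is I. The claim proves a).

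For $s_g=t_g$ we obtain $W^\times$. It stays in the ball for $t\le0$ and so tends to I as $t\to-\infty$. In particular $T_1\not\equiv0$, which excludes G as a later limit point. If $T_2$ vanished identically at some time, it would vanish afterwards, and $W^\times$ would return to I. The claim would give $W^\times\equiv{\rm I}$, although $W^\times(0)$ is at distance $\epsilon$. Thus $T_2>0$ in the quadrant at all times. The argument for (B), together with (C), proves b).

For eq. (4.1) we need an upper bound complementing eq. (3.5). Set $\psi=T_2\sqrt{\mu_{\rm I}}$ and $N_+=\int\psi^2$. Equation (2.7) gives

$$\frac12\frac{dN_+}{dt}=-(\psi,H_{\rm I}\psi)+\int\psi\,(b-b_{\rm I})\cdot\big(\nabla\psi-\tfrac12b_{\rm I}\psi\big).$$

The potential of $H_{\rm I}$ grows like $r^2$. By eq. (4.2), the last term is at most $C\delta'[(\psi,H_{\rm I}\psi)+CN_+]$. Since $\psi$ is odd in both variables, $(\psi,H_{\rm I}\psi)\ge-yN_+$. Close enough to I we therefore have

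$$dN_+/dt\le2(y+\delta)N_+. \tag{4.3}$$

Given $\delta$, property a) provides a fixed $\tau$ such that eqs. (3.5) and (4.3) hold for $\tau\le t\le t_g-\tau$ and small $g$. At $t=0$, eq. (2.2) gives $N_-\ge cg$ and $N_+\le Cg^2$. On $[0,\tau]$ the same two calculations, with eq. (2.5) in place of eq. (4.2), give $dN_-/dt\ge-CN_-$ and $dN_+/dt\le CN_+$.

At $t_g-\tau$, $N_-$ is bounded above by compactness. At the same time $N_+$ is bounded below, because $W^\times(-\tau)$ has $T_2>0$. Hence

$$g\,e^{(y-\delta)t_g}\le C_\delta,\qquad g\,e^{(y+\delta)t_g}\ge c_\delta>0.$$

As $\delta$ is arbitrary, eq. (4.1) follows.

By eq. (3.6), the crossover takes place at the momentum scale

$$k_\times=\Lambda\,g^{\nu/\alpha+o(1)}. \tag{4.4}$$

The crossover exponent, defined through $k_\times\sim g^{\nu/\varphi}$, is thus exactly $\alpha$ for the non-linear flow. The published value $\nu=0.6495618$ for the one-field equation in $d=3$ [17], which played no part in the proof, gives $\varphi=0.05131$.

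## 5. Conclusions

We have proved that the untruncated local potential flow of two scalar fields has a crossover between non-Gaussian fixed points in three dimensions. Starting from a quartic microscopic potential, the critical system approaches Ising scaling and retains it down to the scale (4.4). It then flows to fixed points at which the fields are coupled. Near four dimensions the sum rule (3.8) shows that these have the Heisenberg symmetry.

We have not proved that the crossover trajectory or its limit point is unique, and $d_0$ is not explicit. For $d=3$ it remains to exclude coupled fixed points with $\Omega\not\equiv0$. This is a delicate quantitative question: in the local potential approximation $y_4$ is small, and its sign depends on the cutoff [5]. By eq. (3.8), it would suffice to show that $\langle T_1T_2(3\Omega+\Delta\Omega)\rangle$ cannot vanish at such a fixed point. For accurate values of the physical exponents, refs. [5,6] remain the appropriate sources.

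## Appendix: Bounds on the Ising fixed point

A decoupled fixed point is a sum of two copies of an even solution for one field. Its second derivative $M=\Phi'$ is non-negative and non-increasing for $J>0$, with $M(0)\ge q/2$. It obeys $M'=bM-\Phi$, which excludes zeros of $M$. For $Y=\Phi/M$, $a=-M'/M=Y-b\ge0$ and $P=aY$ we find

$$M'=-aM,\qquad a'=2M-q+P,\qquad Y'=1+P. \tag{A.1}$$

The line $M=q/2$, $a=0$ is invariant and corresponds to G. Any other solution has $M(0)>q/2$ and $a>0$ for $J>0$.

We must have $P\le q$. Otherwise $P'\ge(Y+a)(P-q)\ge2\sqrt P\,(P-q)$ produces a singularity at finite $J$. In particular $a\to0$. If $M$ had a positive limit, $Y/J\to1$ and $Y=b+a$ would fix that limit to be $q/2$. Then $a'>0$, a contradiction. Thus $M\to0$, $\chi\to0$ and $Y/J\to q+1$, so that $\limsup P=q$.

Let dots denote derivatives with respect to $\ln Y$, and put $\Theta=P+P^2/2$. Equation (A.1) gives $2MY^2=\dot\Theta-P(1+P)+Y^2(q-P)$. The logarithmic derivative of the left side is $(2+P)/(1+P)$. Eliminating $M$, we obtain

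$$\ddot\Theta-3\dot\Theta+2\Theta=\frac{Y^2}{1+P}\big[\dot\Theta-P(q-P)\big]. \tag{A.2}$$

### A comparison principle

Let $\bar P>0$ be a smooth function of $Y^2$ with a simple zero at the origin. Suppose that it obeys eq. (A.2) with $\le$ in place of equality, that $\dot{\bar\Theta}<(1+q)\bar P$, and that $\limsup\bar P=q$. We show that $P\le\bar P$.

For $n=\dot\Theta/\Theta$, eq. (A.2) reads

$$\dot n+(n-1)(n-2)=Y^2\Psi(P,n),\qquad \Psi=\frac{2(q+2)}{2+P}-\frac{2q+2-n}{1+P}.$$

By assumption $\bar n<2(1+q)/(2+\bar P)$. For $\bar P<P\le q$ this implies

$$\Psi(P,\bar n)-\Psi(\bar P,\bar n)>\frac{2(P-\bar P)}{2+\bar P}\left[\frac{1+q}{1+P}-\frac{2+q}{2+P}\right]\ge0.$$

Wherever $P>\bar P$, the logarithmic derivative $D=n-\bar n$ of $\Theta/\bar\Theta$ therefore satisfies

$$\dot D+\big[n+\bar n-3-Y^2/(1+P)\big]D>0. \tag{A.3}$$

If the ratio exceeds one anywhere, there is a point where it exceeds one and $D>0$. This is clear if its limit at $Y=0$ is at most one. Otherwise it follows by integrating eq. (A.3) from $Y=0$, where $D=O(Y^2)$ and the integrating factor behaves like $Y$. From that point on the ratio keeps increasing. This contradicts $P\le q=\limsup\bar P$.

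A second solution may itself serve as $\bar P$. Indeed, $\Xi=\dot\Theta-(1+q)P$ is negative near the origin and obeys

$$\dot\Xi=\Big[3+\frac{Y^2-1-q}{1+P}\Big]\Xi+P\Big[3q+1-P+Y^2-\frac{(1+q)^2}{1+P}\Big].$$

The last bracket increases with $Y$, and with $P$ for $P\le q$. It would be non-negative at a first zero of $\Xi$. Afterwards $\Xi$ would remain positive and $\dot P\ge P$, contradicting $P\le q$. Hence $\Xi<0$, and any two non-Gaussian solutions coincide. For $d\ge3$ this agrees with ref. [8].

### An upper bound for $d=3$

We set $q=4$. The decimal coefficients below are exact, and we write $x$ for $\bar P$. Define $0\le x<4$ by

$$Y^2=\frac{x}{z(x)},\qquad z=\frac{0.3\,(4-x)^2X}{5+2x},\qquad X=\Big(\frac{1+2x/5}{1-x/4}\Big)^{1/13}.$$

Then $\dot{\bar\Theta}=xS$, with $S=(4-x)(5+2x)/10<2.12$. From $X'/X=1/(20+3x-2x^2)$ we obtain

$$X\ge1+\frac{x}{21},\qquad X\le\frac{20}{20-x}\ \ \text{for }x\le2. \tag{A.4}$$

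The required inequality in eq. (A.2) becomes

$$zB\ge\tfrac1{10}(4-x)(5-2x),\qquad B=2.1+0.72x-0.3x^2-0.12x^3. \tag{A.5}$$

For $x\le2.5$ we have $B>0$. By eq. (A.4) it suffices that $(4-x)(21+x)B-7(25-4x^2)$ be positive. This polynomial equals

$$1.4+24.78x-11.54x^2-5.7x^3+2.34x^4+0.12x^5$$

$$=(x-2)^2(0.12x^3+2.82x^2+5.1x-2.42)-5.3(x-2)+0.48.$$

The first form is positive on $[0,1]$ and the second on $[1,2]$. For $x\ge2$ the cubic exceeds $20$, and $5.3^2<4\cdot20\cdot0.48$.

For $x\ge2.5$ we use $-B=(x-2.5)(0.12x^2+0.6x+0.78)-0.15$. It suffices that

$$\frac{z}{4-x}\,(0.12x^2+0.6x+0.78)\le0.2.$$

At $x=2.5$ the left side is below $0.17$, since $X<1.2$ there. It then decreases, as its logarithmic derivative is less than $2/5-8/13$. Thus eq. (A.5) holds, and $P\le x$.

### The bound $e<3$

The function $M$ satisfies $(-A+b')M=M$. For an odd trial function $M\gamma$, the variational principle gives

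$$e\le1+\frac{\int\gamma'^2M^2\mu}{\int\gamma^2M^2\mu}.$$

It is enough to find a polynomially bounded $\gamma>0$ on $J>0$, linear at the origin, with $\gamma''-(Y+a)\gamma'>-2\gamma$. For $v=\gamma/\gamma'$ this condition is

$$(1+P)\frac{dv}{dY}+\frac{Pv}{Y}<1-Yv+2v^2. \tag{A.6}$$

We choose $v=Y[1+h(x)]/2$, where

$$h=1-0.65x+0.15x^2\quad(x\le2),\qquad h=0.3\quad(x\ge2).$$

Since $v=J+O(J^3)$ and $v\ge0.65J$, the function $\gamma=\exp\int dJ/v$ has the required behaviour. It is continuously differentiable at the matching point.

The coefficient of $P$ in eq. (A.6) is $1+h+xSh'/[2(1+x)]>0$. We may therefore replace $P$ by $x$, and it remains to show

$$2(1+h)-\frac{1-h}{x}+Sh'<\frac{h(1+h)}{z}. \tag{A.7}$$

For $x>2$ the left side is below $2.6$. The right side is at least $0.39/z(2)\ge0.39\times6.75>2.6$.

For $x\le2$ the left side equals $2.05-0.745x+0.52x^2-0.06x^3$, while eq. (A.4) gives $1/z\ge(5+2x)(20-x)/[6(4-x)^2]$. After multiplication by $6(4-x)^2$, the right side minus the left is at least

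$$3.2+44.92x-82.98x^2+50.1275x^3-12.32x^4+1.5375x^5-0.045x^6.$$

This equals

$$(x-1.4)^2\,(0.94664+24.17808x-8.2796x^2+1.4115x^3-0.045x^4)+1.3445856+0.1815552x,$$

which is positive on $[0,2]$. Hence $e<3$, or equivalently $\nu<2/3$ and $y>0$.
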